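# Scattering and Break-up of Noncommutative $(n,n')$ Solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study collisions of a level $n$ soliton with a level $n'$ soliton in $2+1$ dimensional scalar field theory at infinite noncommutativity, in the geodesic approximation. For rigid solitons we give the exact metric for all $n\ge n'$. We prove that it is monotone and lies within $n'^{-1/2}$ of an algebraic metric. This proves the numerically observed law $a+b\sqrt n$ for the closest distance, determines both constants, and gives the scattering at large levels for every ratio $n'/n$. We then allow all moduli to move, and show that no collision other than $(1,1)$ stays rigid. At large impact parameter a level $n$ soliton breaks into $n$ unit solitons, which fly apart as a regular polygon with a speed that we compute.

---

Scalar field theory on the noncommutative plane has solitons given by projection operators when the noncommutativity $\theta$ is large [1]. Their slow motion is described by geodesics on a moduli space [2]. The metric for two unit solitons was found in [3], and the Kähler moduli space of $k$ solitons was constructed in [4, 5].

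Araki and Ito [6] studied the $(n,n')$-system, in which $n$ unit solitons are held together at one point and $n'$ at another. They showed that head-on scattering is at right angles, and they obtained the exact metric for $n'=1$. For that case they found numerically that the closest distance at a fixed angle is well fitted by $a+b\sqrt n$, and they asked whether a similar law holds for general $n'$. Later work treated finite $\theta$ corrections [7] and the same geometry in a sigma model [8]. To our knowledge the law has not been derived. Nor do we know of a treatment of the collision in which the two solitons are free to come apart.

In this letter we treat both problems, with the following results.

1. The exact $(n,n')$ metric is eq. (3). It is strictly increasing in the separation and obeys the uniform estimate (10).
2. At fixed $n'$ the closest distance is $\sqrt{2n}+a+o(1)$, with $a$ given by eq. (14). The other large level regimes are given by eqs. (15)–(17).
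3. In the full moduli space no collision other than $(1,1)$ stays rigid. At large impact parameter the solitons disintegrate according to eq. (25).

Two ingredients come from random matrix theory. The evaluation of the group integral below as a largest eigenvalue distribution is known from Ginibre matrices [9, 10], and its Painlevé equation is due to Tracy and Widom [11]. The limiting metric corresponds to the Coulomb gas limit studied in [12]. What we add is the inequality (10) and the results on scattering.

We begin with the moduli space of [4, 5]. Realize the Fock space by entire functions of $\zeta$, with $a=\partial_\zeta$ and $|j\rangle=\zeta^j/\sqrt{j!}$. To a polynomial $p(z)=\prod_{i=1}^k(z-z_i)$ corresponds the projector $P$ onto $\ker p(a)$. The coefficients of $p$ are global coordinates, and the metric ${\rm Tr}(\partial P\,\bar\partial P)$ is smooth and Kähler. Its potential is the logarithm of the Gram determinant of any holomorphic basis of $\ker p(a)$. We may take

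$$K=\ln\frac{\det(e^{\bar z_iz_j})}{|\Delta(z)|^2},\qquad \Delta(z)=\prod_{i<j}(z_i-z_j).\tag{1}$$

The $(n,n')$-system is the locus $p=(z-w_1)^n(z-w_2)^{n'}$. We write

$$k=n+n',\qquad M=\frac{nn'}{k},\qquad y=w_2-w_1,\qquad x=|y|^2 .$$

The physical distance is $r=\sqrt{2x}$. Geodesic motion restricted to this locus, as considered in [6], will be called *rigid*. While we discuss it we take $n\ge n'$.

Let us first compute the metric. By the Harish-Chandra–Itzykson–Zuber formula [13], $e^K$ is a constant multiple of $\int_{U(k)}dU\exp{\rm Tr}(Z^\dagger UZU^\dagger)$, where $Z={\rm diag}(z_i)$. For $w_1=0$ the exponent is $x\,{\rm Tr}\,U_0U_0^\dagger$, where $U_0$ is an $n'\times n'$ corner of $U$. The eigenvalues $s_i\in[0,1]$ of $U_0U_0^\dagger$ have density proportional to $\Delta(s)^2\prod_i(1-s_i)^{n-n'}$ [14]. Putting $\lambda_i=x(1-s_i)$, we find that the integral is proportional to $e^{n'x}x^{-nn'}D(x)$, with

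$$D(x)=\int_{[0,x]^{n'}}\Delta(\lambda)^2\prod_i\lambda_i^{n-n'}e^{-\lambda_i}d\lambda_i=n'!\,\det\big[\gamma(n-n'+i+j+1,x)\big]_{i,j=0}^{n'-1}.\tag{2}$$

Here $\gamma$ is the lower incomplete gamma function. Subtracting the centre of mass term $n'^2x/k$ gives $K=Mx-nn'\ln x+\ln D(x)$. The metric is therefore

$$ds^2=M\nu(x)\,|dy|^2,\qquad \nu=1+\frac{\sigma'}{M},\qquad \sigma=x\frac{D'}{D}.\tag{3}$$

For $n'=1$ this is the result of [6].

The ratio $D(x)/D(\infty)$ is the distribution function of the largest eigenvalue in the Laguerre unitary ensemble. By [11], in the form quoted in [10], $\sigma$ satisfies

$$(x\sigma'')^2=\big[\sigma-x\sigma'+2\sigma'^2+k\sigma'\big]^2-4\sigma'^2(\sigma'+n)(\sigma'+n').\tag{4}$$

The Haar average of ${\rm Tr}\,U_0U_0^\dagger$ is $n'^2/k$, so $\sigma(0)=nn'$ and $\sigma'(0)=-M$. From (2), $\sigma>0$ and $\sigma(\infty)=0$.

Put $u=-\sigma'$. We claim that $0<u<M$ for $x>0$. The upper bound is the positivity of the metric.

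For the lower bound, rescaling $\lambda$ in (2) gives $\sigma=nn'-\langle\sum\lambda_i\rangle$, where the average is taken with the integrand of (2). Let $\pi_j$ be the monic orthogonal polynomials for the weight $w=\lambda^{n-n'}e^{-\lambda}$ on $[0,x]$. Heine's formula gives $\pi_{n'}(\lambda)=\lambda^{n'}-\langle\sum\lambda_i\rangle\lambda^{n'-1}+\cdots$. Differentiating $\int_0^x\pi_{n'}\pi_{n'-1}w=0$ with respect to $x$, we get

$$u\int_0^x\pi_{n'-1}^2\,w=w(x)\,\pi_{n'}(x)\,\pi_{n'-1}(x).$$

The right side is positive, because all zeros of the $\pi_j$ lie in $(0,x)$.

Now we extract global information from (4). Define

$$R(u)=\sqrt{(n-u)(n'-u)},\qquad \Phi(u)=u(k-2u+2R),\qquad G=\sigma+xu-\Phi(u).\tag{5}$$

Then (4) factorizes:

$$(x\sigma'')^2=G\,(G+4uR).\tag{6}$$

Since $uR>0$, at each point either $G\ge0$ or $G\le-4uR<0$. We have $R(M)=M$ and $\Phi(M)=nn'$, so $G(0)=0$. By continuity, $G\ge0$ everywhere.

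The function $R$ is concave, with $R'=-(k-2u)/2R$. Hence on $[0,M]$

$$\Phi'=(k-2u+2R)\Big(1-\frac uR\Big),\qquad \Phi''=-4+4R'+2uR''\le-\frac1L,\tag{7}$$

where

$$L=\frac{\sqrt{nn'}}{2x_*},\qquad x_*=(\sqrt n+\sqrt{n'})^2 .$$

Thus $\Phi'$ decreases from $x_*$ to $0$. We compare $\sigma$ with the Legendre transform

$$\sigma_\infty(x)=\max_{0\le u\le M}\big[\Phi(u)-xu\big].\tag{8}$$

This function is $C^1$ and equals $nn'$ at $x=0$. It vanishes for $x\ge x_*$, and $0<\sigma_\infty''\le L$ on $(0,x_*)$. The associated metric factor $\nu_\infty=1+\sigma_\infty'/M$ equals $1$ for $x\ge x_*$. For $x\le x_*$ it is the algebraic function

$$x=(k-2u+2R)\Big(1-\frac uR\Big),\qquad \nu_\infty=1-\frac uM,\qquad 0\le u\le M.\tag{9}$$

Let $d=\sigma-\sigma_\infty$. By (8), $G\ge d$ everywhere. At a critical point of $d$ in $(0,x_*)$, the value $u(x)$ is the maximizer in (8), so there $G=d$. Also $d(0)=0$, and for $x\ge x_*$ the function $d=\sigma$ is positive and strictly decreasing.

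Suppose that $d\le0$ at some $x>0$. Then $d$ has a nonpositive minimum inside $(0,x_*)$. At that point $0\le G=d\le0$, so (6) gives $\sigma''=0$. But a minimum requires $\sigma''\ge\sigma_\infty''>0$. This contradiction shows that $G\ge d>0$ for all $x>0$. By (6), $\sigma''$ never vanishes there, and it is positive because $\sigma'(x)>\sigma'(0)$.

The maximum of $d$ is also attained in $(0,x_*)$. At that point (6) gives

$$d=G\le x\sigma''\le x\sigma_\infty''\le x_*L .$$

So $0\le d\le x_*L=\sqrt{nn'}/2$ everywhere.

Extend $\sigma$ and $\sigma_\infty$ to $x<0$ by $nn'-Mx$. For every real $h$, convexity gives

$$\sigma'(x)h\le\sigma(x+h)-\sigma(x)\le\sigma_\infty'(x)h+\tfrac12Lh^2+x_*L .$$

The choice $h=(\sigma'-\sigma_\infty')/L$ yields $(\sigma'-\sigma_\infty')^2\le nn'/2x_*\le M/2$. Since $2M\ge n'$, we conclude that *for all $n\ge n'\ge1$ and all $x>0$,*

$$\nu'(x)>0,\qquad |\nu(x)-\nu_\infty(x)|\le\frac1{\sqrt{n'}}.\tag{10}$$

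Moreover $\nu(0)=0$, and $\nu(\infty)=1$ because $\sigma$ is convex and tends to zero.

We next consider rigid scattering. By (10), $x\nu(x)$ increases strictly. A geodesic with impact parameter $b>0$ therefore has a single turning point $r_0=\sqrt{2x_0}$, with $b=r_0\sqrt{\nu(x_0)}$. The polar angle swept out, called $\theta_{\rm ext}$ in [3, 6], is

$$\Theta(x_0)=\int_1^\infty\frac{d\tau}{\tau\sqrt{\tau\,\nu(\tau x_0)/\nu(x_0)-1}}.\tag{11}$$

Free motion has $\Theta=\pi$. For $c\ge1$ we have $\int_1^\infty d\tau/(\tau\sqrt{c\tau-1})=2\arcsin c^{-1/2}$. Monotonicity of $\nu$ then shows that $\Theta$ is continuous and that $\Theta<\pi$. It also gives, for every $x_1\ge x_0$,

$$2\arcsin\sqrt{\nu(x_0)}<\Theta(x_0)\le2\arccos\sqrt{\frac{x_0}{x_1}}+2\arcsin\sqrt{\frac{\nu(x_0)}{\nu(x_1)}}.\tag{12}$$

The lower bound uses $\nu<1$. For the upper bound, split the integral at $\tau=x_1/x_0$, and replace $\nu(\tau x_0)$ by $\nu(x_0)$ on the first part and by $\nu(x_1)$ on the second.

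We will see that $\Theta$ need not be monotone. For $\vartheta\in(0,\pi)$ we therefore let $r_0(\vartheta)$ be the *largest* closest distance at which $\Theta=\vartheta$. Define $x_\vartheta$ by $\nu(x_\vartheta)=\sin^2(\vartheta/2)$.

Consider a limit $n\to\infty$ in which $x_\vartheta/n\to1$ for each fixed $\vartheta$. In (12) take $x_0=x_{\vartheta'}$ and $x_1=x_{\vartheta''}$, let $n\to\infty$, and then let $\vartheta''\to\pi$. This shows that $\Theta(x_{\vartheta'})\to\vartheta'$. The lower bound in (12) gives $\Theta>\vartheta$ for all $x_0\ge x_\vartheta$. Hence, for any $\vartheta'<\vartheta$ and all large $n$,

$$x_{\vartheta'}<\tfrac12r_0(\vartheta)^2<x_\vartheta.\tag{13}$$

It remains to locate $x_\vartheta$.

First let $n'$ be fixed. Put $x=n+s\sqrt n$ and $\lambda_i=n+t_i\sqrt n$ in (2). Up to a constant the weight is $(1+t/\sqrt n)_+^{n-n'}e^{-t\sqrt n}$. It is log-concave and tends to $e^{-t^2/2}$, so it is bounded by $Ce^{-|t|}$ uniformly for large $n$. Dominated convergence, applied to $D$ and $D'$, gives $\sigma/\sqrt n\to F'(s)/F(s)$, where

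$$F(s)=\int_{(-\infty,s]^{n'}}\Delta(t)^2\prod_ie^{-t_i^2/2}dt_i .$$

Up to normalization, $F$ is the largest eigenvalue distribution of the $n'\times n'$ Gaussian unitary ensemble. Since $\sigma$ is convex, the derivatives converge as well:

$$\nu(n+s\sqrt n)\to v(s)=1+\frac1{n'}(\ln F)''(s).$$

The function $v$ is analytic and nondecreasing, with values in $[0,1]$. It tends to $1$ at $+\infty$, because $\ln F$ is bounded there. It tends to $0$ at $-\infty$, because $\ln F\le-n's^2/2+O(\ln|s|)$ there. So $v$ is strictly increasing from $0$ to $1$, and $x_\vartheta=n+s_\vartheta\sqrt n+o(\sqrt n)$ with $v(s_\vartheta)=\sin^2(\vartheta/2)$. From (13) we conclude that *for fixed $n'$ and fixed $\vartheta\in(0,\pi)$,*

$$r_0(\vartheta)=\sqrt{2n}+\frac{s_\vartheta}{\sqrt2}+o(1),\qquad 1+\frac1{n'}(\ln F)''(s_\vartheta)=\sin^2\frac\vartheta2 .\tag{14}$$

This is the law observed in [6] for $n'=1$. The slopes fitted there for $n\le30$ were $1.52$, $1.48$ and $1.44$. The asymptotic slope is $\sqrt2$, for every angle and every $n'$.

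Next let $n'\to\infty$ with $n'/n\to0$. Locally uniformly for $\nu_\infty\in(0,1)$ we have $u\sim n'(1-\nu_\infty)$ and $R\sim\sqrt{nn'\nu_\infty}$. Then (9) becomes

$$x=n+\sqrt{nn'}\,\big(3\nu_\infty^{1/2}-\nu_\infty^{-1/2}+o(1)\big).$$

With (10) and (13), this gives

$$r_0(\vartheta)=\sqrt{2n}+\sqrt{\frac{n'}2}\left(3\sin\frac\vartheta2-\frac1{\sin(\vartheta/2)}+o(1)\right).\tag{15}$$

In both regimes the impact parameter satisfies $b\sim\sqrt{2n}\,\sin(\vartheta/2)$, which is the law of reflection from a hard disc. In particular, angles far below $\pi/2$ occur. Since $\Theta\to\pi/2$ as $b\to0$ [6], the angle is not monotone in $b$ when $n\gg n'$.

For an arbitrary ratio $n'/n$, let $\Theta_\infty$ be the integral (11) formed with $\nu_\infty$. The ratios $\nu(\tau x_0)/\nu(x_0)$ and $\nu_\infty(\tau x_0)/\nu_\infty(x_0)$ are both at least $1$. By (10) they differ by at most $\eta=2n'^{-1/2}/(\nu(x_0)\nu_\infty(x_0))$. The integrand of (11) is convex and decreasing in this ratio, so the difference is largest when the two ratios are $1$ and $1+\eta$. Therefore

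$$|\Theta-\Theta_\infty|\le\pi-2\arcsin(1+\eta)^{-1/2}\le2\sqrt\eta=\frac{2\sqrt2\;n'^{-1/4}}{\sqrt{\nu(x_0)\,\nu_\infty(x_0)}}.\tag{16}$$

By (9), $\Theta_\infty$ depends only on $r_0/\sqrt n$ and $n'/n$. So at any fixed ratio the scattering angle converges to an explicit function of $r_0/\sqrt n$.

For $n=n'$ the limit is elementary. Eq. (9) gives $\nu_\infty=\min(x/4n,1)$. For $x_0\le4n$, the region $x\le4n$ contributes $\arccos(x_0/4n)$ to (11) and the rest contributes $2\arcsin(x_0/4n)$. Thus

$$\Theta_\infty=\frac\pi2+\arcsin\frac{r_0^2}{8n},\qquad r_0(\vartheta)\sim\sqrt{8n\,|\cos\vartheta|}\quad\Big(\frac\pi2<\vartheta<\pi\Big).\tag{17}$$

Let us now remove the constraint that the solitons stay rigid. From here on $n\ge2$ and $n'\ge1$ are fixed, in either order, and constants $C$ depend only on them.

Write $p(z)=p_1(z-w_1)\,p_2(z-w_2)$, with

$$p_1(z)=z^n-\sum_{m=2}^n\xi_mz^{n-m}$$

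and a similar expression for $p_2$ in terms of $\xi'_m$. When the two clusters have no common root, $q=(y,\xi,\xi')$ are coordinates on the relative moduli space. Let $P_1,P_2$ be the projectors of the two clusters. Taking the Gram determinant in blocks gives

$$K=M|y|^2+K_n(\xi)+K_{n'}(\xi')+W,\qquad W=\ln\det(1-P_1P_2),\tag{18}$$

where $K_n$ is the potential of an isolated centred cluster. We call the metric with $W$ omitted the product metric.

We need bounds that remain valid while the clusters expand. Let $\rho$ be $1$ plus the largest modulus of a root of $p_1$ or $p_2$. A holomorphic basis of $\ker p_1(a)$ is

$$\psi_j(\zeta)=\oint_{|z|=2\rho}\frac{dz}{2\pi i}\,e^{z\zeta}\,\frac{[p_1(z)/z^{j+1}]_+}{p_1(z)}=\frac{\zeta^j}{j!}+O(\zeta^n),\qquad 0\le j<n,\tag{19}$$

where $[\ ]_+$ is the polynomial part. We use the same basis for $p_2$.

The second form in (19) shows that the Gram matrix $h_1$ is at least ${\rm diag}(1/j!)$. The first form expresses $\psi_j$ and its $\xi$-derivatives as superpositions of the states $e^{za^\dagger}|0\rangle$, $|z|=2\rho$, with total weight at most $C\rho^C$. So $h_1^{\pm1}$, $K_n$ and their derivatives up to fourth order are bounded by $e^{C\rho^2}$.

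The inverse of the metric of $K_n$ obeys the same bound. To see this, use the functional $\varphi\mapsto(p_1(\partial)\varphi)(0)$. It has norm at most $C\rho^n$ and annihilates $\ker p_1(a)$. On a variation $\delta\psi_j$ it equals minus the $z^j$ coefficient of $\delta p_1$. The length of the tangent vector is at least $\|(1-P_1)\delta\psi_j\|/\|\psi_j\|$ for each $j$, and hence at least $e^{-C\rho^2}|\delta\xi|$.

Let $U(y)=e^{ya^\dagger-\bar ya}$ be the translation operator. Then

$$\langle0|e^{\bar za}\,U(y)\,e^{z'a^\dagger}|0\rangle=\exp\big(-\tfrac12|y|^2+\bar zy-\bar yz'+\bar zz'\big).$$

For $|y|\ge\rho$, the matrix $O$ of overlaps between the two bases is thus at most $e^{-|y|^2/2+C\rho|y|}$, and so are its derivatives. Since $W=\ln\det(1-h_1^{-1}Oh_2^{-1}O^\dagger)$, for $|y|\ge C\rho$ all derivatives of order at most four satisfy

$$|\partial^\alpha W|\le e^{-|y|^2+C\rho|y|},\qquad |\partial^\alpha(W+{\rm Tr}P_1P_2)|\le e^{-2|y|^2+C\rho|y|}.\tag{20}$$

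We now compute the force on the internal modes at $\xi=\xi'=0$. Place the first cluster at the origin. To first order, the equation $p_1(\partial)\psi_j=0$ adds $\xi_m\zeta^{j+m}/(j+m)!$ to $\psi_j$ whenever $j+m\ge n$. Hence

$$\frac{\partial P_1}{\partial\xi_m}=\sum_{j=n-m}^{n-1}\sqrt{\frac{j!}{(j+m)!}}\;|j+m\rangle\langle j| .$$

The internal metric at the origin is therefore diagonal, with entries

$$g_m=\sum_{j=n-m}^{n-1}\frac{j!}{(j+m)!}.\tag{21}$$

We have $P_2=\sum_{l<n'}U(y)|l\rangle\langle l|U(y)^\dagger$. The matrix element $\langle j|U(y)|l\rangle$ is $e^{-x/2}$ times a polynomial whose top term is $y^j(-\bar y)^l/\sqrt{j!\,l!}$. The terms $j=n-1$, $l=n'-1$ dominate, and we obtain

$${\rm Tr}P_1P_2=\frac{(x^{k-2}+\cdots)\,e^{-x}}{(n-1)!\,(n'-1)!},\qquad \frac{\partial\,{\rm Tr}P_1P_2}{\partial\bar\xi_m}=\frac{y^m(x^{k-2}+\cdots)\,e^{-x}}{(n+m-1)!\,(n'-1)!}.\tag{22}$$

The dots denote lower powers of $x$.

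The geodesic equation is $\ddot q^a=-\Gamma^a_{bc}\dot q^b\dot q^c$, with $\Gamma^a_{bc}=g^{a\bar e}\partial_b\partial_c\partial_{\bar e}K$. For a velocity tangent to the $(n,n')$ locus it reads $\ddot q=\mathcal F(y)\,\dot y^2$, where $\mathcal F^a=-g^{a\bar e}\partial_y^2\partial_{\bar e}W$. By (20) and (22), up to relative errors $O(1/x)$,

$$\mathcal F^{\xi_m}\simeq\frac{\bar y^2y^m\,x^{k-2}e^{-x}}{g_m\,(n+m-1)!\,(n'-1)!},\qquad \mathcal F^{y}\simeq-\frac{\bar y^2y\;x^{k-2}e^{-x}}{M\,(n-1)!\,(n'-1)!}.\tag{23}$$

The component $\mathcal F^{\xi_n}$ is real analytic for $y\ne0$, its modulus depends only on $|y|$, and by (23) it is not identically zero. It therefore vanishes at most on isolated circles. A geodesic that stayed in the locus for an interval of time, with $\dot y\neq0$, would have to run along such a circle. It would also be a geodesic of the metric (3). But no circle is a geodesic of (3), because $(x\nu)'>0$.

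We conclude that *unless $n=n'=1$, no geodesic with $\dot y\ne0$ remains in the $(n,n')$ locus for any interval of time.* The rigid trajectories, including the head-on ones that scatter at right angles, always need a constraint force.

Let us find what happens instead when the impact parameter $b=\sqrt2\beta$ is large. The incoming motion is $q_0(t)=(t+i\beta,0,0)$, so velocities are measured in units of the relative speed. Along $q_0$ the leading part of $\mathcal F$ is a polynomial in $t$ and $\beta$ times $e^{-\beta^2-t^2}$. Integration gives, with relative errors $O(1/\beta)$,

$$\int_{-\infty}^\infty\mathcal F^{\xi_m}dt\simeq-\frac{i^m\sqrt\pi\,\beta^{2k+m-2}e^{-\beta^2}}{g_m\,(n+m-1)!\,(n'-1)!},\qquad \int_{-\infty}^\infty\mathcal F^{y}dt\simeq\frac{i\sqrt\pi\,\beta^{2k-1}e^{-\beta^2}}{M\,(n-1)!\,(n'-1)!}.\tag{24}$$

The highest mode $m=n$ receives the largest impulse, by a factor of order $\beta$. We now show that this impulse determines the exact geodesic for all time.

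First consider $t\le T=\beta^2$. Put $\chi=q-q_0$ and $\omega(t)=e^{-3\beta^2/4}\min(1,e^t)$. We work in the set of paths with $|\chi|+|\dot\chi|\le\omega$. The geodesic equation takes the form

$$\ddot\chi=\mathcal F(t+i\beta)+N(t,\chi,\dot\chi),\qquad N(t,0,0)=0 .$$

The connection of the product metric contributes a term quadratic in $\dot\chi$, and the remaining terms are controlled by (20). So for large $\beta$ we have $|\mathcal F|\le e^{-0.9(\beta^2+t^2)}$, and $N$ has Lipschitz constant $O(e^{-0.9(\beta^2+t^2)}+\omega)$.

Integrating once or twice from $-\infty$ multiplies a bound proportional to $\omega$ by at most $C\beta^4$. Hence the map

$$\chi\mapsto\int_{-\infty}^t(t-t')\,(\mathcal F+N)\,dt'$$

sends this set to itself. It is a contraction in the norm $\sup(|\chi|+|\dot\chi|)/\omega$, with constant $O(\beta^4e^{-3\beta^2/4})$. Its fixed point is a geodesic asymptotic to $q_0$, and it satisfies

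$$\chi(T)=O(e^{-3\beta^2/4}),\qquad \dot\chi(T)=\int_{-\infty}^\infty\mathcal F\,dt+O(\beta^2e^{-3\beta^2/2}).$$

This is the only geodesic with $\chi,\dot\chi\to0$ as $t\to-\infty$. Indeed, by (20) any such geodesic has a Gaussian small covariant acceleration in the product metric. It therefore obeys the bound $\omega$ near $t=-\infty$, where the contraction applies.

For $t\ge T$, consider the maximal interval on which $|y|\ge t/2$ and $\rho\le\kappa|y|$, with $\kappa$ a small constant. There (20) and the bounds $e^{C\rho^2}$ show that the covariant acceleration in the product metric has norm $O(e^{-|y|^2/2})=O(e^{-t^2/8})$. Its time integral is $O(e^{-\beta^4/8})$, which is negligible compared with (24).

Define $\varepsilon_n>0$ by $n\varepsilon_n^2=g_n|\int\mathcal F^{\xi_n}dt|^2$, and use the slow time $\tilde t=\varepsilon_n(t-T)$. The first cluster then obeys the geodesic equation of $K_n$, with a forcing term whose total integral is $o(1)$ as $\beta\to\infty$. Its initial position tends to $\xi=0$. Its initial velocity tends to the vector of length $\sqrt n$ along $\xi_n\in-i^n\mathbb R_+$.

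The line $p_1=z^n-\xi_n$ with $\xi_n\in i^n\mathbb R$ is the fixed set of a dihedral group of isometries, so it is a geodesic. This is the familiar symmetry argument from vortex scattering [15]. When all mutual distances in the cluster exceed a large $\ell$, eq. (1) shows that the metric is $\sum|dz_j|^2$ up to $O(e^{-\ell^2/2})$, and the Christoffel symbols are of that order. Along the limiting geodesic the roots therefore go to infinity, with velocities tending to

$$e_j=i\,e^{i\pi(2j+1)/n},\qquad j=1,\dots,n .$$

Fix a small $\kappa'>0$. Choose $\tilde t_1$ so large that on the limiting geodesic both $z_j/\tilde t_1$ and $dz_j/d\tilde t$ are within $\kappa'$ of $e_j$ at time $\tilde t_1$. By Gronwall's inequality, the true motion differs from the limiting one by $o(1)$ on $[0,\tilde t_1]$.

Afterwards, as long as the velocities are within $3\kappa'$ of $e_j$, the mutual distances are at least $c\tilde t$ for a fixed $c>0$. The total variation of the velocities is then at most

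$$C\int_{\tilde t_1}^\infty e^{-c^2\tilde t^2/2}\,d\tilde t+o(1).$$

This is less than $\kappa'$ if $\tilde t_1$, and then $\beta$, are large enough. So the velocities never leave that neighbourhood.

The same argument applies to the second cluster if $n'\ge2$. It follows that $\rho\le C+o(1)\,t$ and $\dot y=1+o(1)$ on the whole interval. Both inequalities defining the interval thus hold with room to spare, and the interval is $[T,\infty)$. The velocities have finite total variation, so they converge.

We have proved the following. *For $n\ge2$, $n'\ge1$ and all sufficiently large $\beta$, the collision ends with $n+n'$ separate unit solitons. Relative to their centre of mass, the fragments of the level $n$ soliton have final velocities $\varepsilon_n(e_j+o(1))$ as $\beta\to\infty$, where*

$$\varepsilon_n=\frac{\sqrt\pi\;\beta^{\,3n+2n'-2}\,e^{-\beta^2}}{(2n-1)!\,(n'-1)!\,\sqrt{n\,g_n}}\,\big(1+O(\beta^{-1})\big),\qquad g_n=\sum_{j=0}^{n-1}\frac{j!}{(j+n)!}.\tag{25}$$

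*If $n'\ge2$, the same holds for the other soliton, with $n$ and $n'$ exchanged and $e_j$ replaced by $-e_j$.*

For example, a level 2 soliton passed by a unit soliton splits along the direction of motion, with speed $\varepsilon_2\sim(\sqrt{3\pi}/12)\,\beta^6e^{-\beta^2}$. The deflection of the two centres is given by the second formula in (24). The speed (25) exceeds it by a factor of order $\beta^{n-1}$. In a distant collision the break-up is therefore a larger effect than the scattering itself.

In this letter we have given the metric of every $(n,n')$-system and determined its rigid scattering at large levels. The law $a+b\sqrt n$ holds with slope $\sqrt2$ at each fixed $n'$, while equal levels obey (17). We have also shown that rigid motion is never a geodesic of the full moduli space, except for two unit solitons, and we have found the true outcome of a distant collision.

All of these statements concern the geodesic approximation at $\theta=\infty$. We have not determined the final state of an unconstrained collision at small impact parameter. At finite $\theta$ a potential is generated on the moduli space [4, 5], and it will compete with the small energy $n\varepsilon_n^2$ given to the fragments. It would be interesting to find the resulting threshold for break-up.
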